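\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[A direct proof of the torus bifurcation]{A direct proof of the torus bifurcation in averaging theory}
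\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\^andido and Novaes gave conditions on the averaged functions of a planar periodic differential equation under which an invariant torus is born from a periodic solution. We give a short, self-contained proof of their result, at first and at higher order. It uses neither the Neimark--Sacker theorem nor an invariant manifold theorem. In sheared logarithmic coordinates, the Poincar\'e map expands the quantity $|s-s'|-|\theta-\theta'|$ attached to a pair of points. This inequality and the connectedness of an interval give the existence, uniqueness, and stability of the torus. At first order, the argument also gives neighborhoods that do not depend on the small parameter.
\end{abstract}

\keywords{averaging theory, invariant torus, Hopf bifurcation, cone condition}
\subjclass[2010]{Primary: 34C23, 34C29, 34C45}
\maketitle

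\section{Introduction and statement of the main result}

This note is about the two-parameter family
\begin{equation}\label{eq}
\dot\bx=\e\bF_1(t,\bx;\mu)+\e^2\widetilde\bF(t,\bx;\mu,\e),
\end{equation}
where $\bx=(x,y)$ ranges over an open set $\Omega\subset\R^2$, $\mu$ is real, $\e$ is small, and $\bF_1,\widetilde\bF$ are of class $C^3$ and $T$-periodic in $t$. We view \eqref{eq} as a flow on $\s^1\times\Omega$, with $\s^1=\R/T\Z$. Its \emph{Poincar\'e map} $P$ sends the value of a solution at time $0$ to its value at time $T$. Its \emph{first averaged function} is
\[
\bg_1(\bx;\mu)=\int_0^T\bF_1(t,\bx;\mu)\,dt.
\]
An \emph{invariant closed curve} is a Jordan curve $S$ with $P(S)=S$. As in \cite{CN,CNR}, an \emph{invariant torus} is the union of the orbits through such a curve.

It is classical that a hyperbolic limit cycle of $\dot\bx=\bg_1(\bx;\mu)$ produces an invariant torus of \eqref{eq} (see \cite{NP1} and the references there). C\^andido and Novaes \cite{CN} described the birth of this torus at a Hopf bifurcation, where hyperbolicity is lost. Their result has since been complemented by normal hyperbolicity \cite{NP2}, and extended to piecewise smooth equations \cite{CNR} and to higher dimensions \cite{Pe}. Related questions for discretized flows are studied in \cite{HI,LO}.

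The works \cite{CN,CNR,NP2,Pe} obtain the torus from the Neimark--Sacker theorem. The textbook proof of that theorem (see \cite{La} and \cite[Chapter 4]{K}) starts from a normal form and rescales a thin annulus. It then sets up a transformation on a space of Lipschitz graphs, and checks that this transformation is well defined, preserves the space, and contracts it. Orbits outside the annulus need further estimates.

Our goal is a proof in which all the work after the normal form is replaced by one elementary inequality, \eqref{cone} below. Two choices make this possible. First, we use the logarithm of the radius, so that the linear part of $P$ becomes a translation and drops out when two orbits are compared. Second, we shear the angle, so that the cubic term acts on the radius alone. Since the cubic term and the remainder carry the same power of $\e$, the argument is uniform in $\e$.

Several ingredients are classical. The two applications of the Implicit Function Theorem follow \cite{CN}, and the cubic normal form is the usual one \cite{GH,K}. Cone conditions go back to Hadamard \cite{Ha}, and the connectedness argument to Wa\.zewski \cite{Wa}; McGehee \cite{Mc} combined such arguments to prove the stable manifold theorem. The sheared angle is the familiar isochron coordinate of the cubic Hopf oscillator \cite{Wi}. Our contribution is the observation that, in these coordinates, one fixed cone works on a whole punctured disc and for all nearby parameters.

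\subsection{Setting of the problem}
The hypotheses on $\bg_1$ are those of \cite{CN}.
\begin{itemize}
\item[{\bf A1.}] {\it For $\mu$ near $\mu_0$, the function $\bg_1(\cdot\,;\mu)$ has a zero $\bx_\mu$ depending continuously on $\mu$, and
$D_\bx\bg_1(\bx_{\mu_0};\mu_0)=\left(\begin{smallmatrix}0&-\omega_0\\ \omega_0&0\end{smallmatrix}\right)$ with $\omega_0>0$.}
\item[{\bf A2.}] {\it The eigenvalues $\alpha(\mu)\pm i\beta(\mu)$ of $D_\bx\bg_1(\bx_\mu;\mu)$ satisfy $d:=\alpha'(\mu_0)\neq0$.}
\end{itemize}
They determine the periodic solution and the bifurcation curve.

\begin{lemma}\label{fixed}
Assume {\bf A1} and {\bf A2}. There are an open interval $J_0\ni\mu_0$, a number $\e_1>0$, a disc $B$ centered at $\bx_{\mu_0}$, and $C^1$ functions $\bxi:J_0\times[0,\e_1)\to B$ and $\mu:[0,\e_1)\to J_0$, with $\bxi(\mu,0)=\bx_\mu$ and $\mu(0)=\mu_0$, such that for $\mu\in J_0$ and $0<\e<\e_1$:
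\begin{itemize}
\item[(a)] $\bxi(\mu,\e)$ is fixed by $P$, and $P^2$ has no other fixed point in $B$;
\item[(b)] its multipliers $\la,\ov\la$ are not real, and $\log|\la|$ has the sign of $d\,(\mu-\mu(\e))$.
\end{itemize}
\end{lemma}

Let $\Phi(t;\mu,\e)$ be the periodic orbit through $(0,\bxi(\mu,\e))$. Write $\bg_1=(u,v)$ and $\Delta=\p_x^2+\p_y^2$. Evaluating at $(\bx_{\mu_0};\mu_0)$, put
\begin{equation}\label{l11}
\ell_{1,1}=\frac{\Delta(u_x+v_y)}{8}+\frac{u_{xy}\Delta u-v_{xy}\Delta v-u_{xx}v_{xx}+u_{yy}v_{yy}}{8\omega_0}.
\end{equation}

\subsection{First order torus bifurcation}
The following is the first order theorem of \cite{CN}, with the addition that $\U$ and $I$ do not depend on $\e$.

\begin{mtheorem}\label{A}
Assume {\bf A1}, {\bf A2}, and $\ell:=\ell_{1,1}\neq0$. There are an open set $\U\subset\s^1\times\Omega$ and an open interval $I\subset J_0$ such that, for every small $\e>0$, $\U$ contains the orbit $\Phi(t;\mu(\e),\e)$, $I$ contains $\mu(\e)$, and the following hold for $\mu\in I$.
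\begin{itemize}
\item[$(i)$] If $d\,\ell\,(\mu-\mu(\e))\geq0$, then $\U$ contains no invariant torus. The orbit $\Phi(t;\mu,\e)$ is unstable when $\ell>0$ and asymptotically stable when $\ell<0$.
\item[$(ii)$] If $d\,\ell\,(\mu-\mu(\e))<0$, then $\U$ contains exactly one invariant torus $T_{\mu,\e}$, and it surrounds $\Phi(t;\mu,\e)$. When $\ell>0$, the torus is unstable and the periodic orbit is asymptotically stable. When $\ell<0$, these roles are exchanged.
\item[$(iii)$] As $\mu\to\mu(\e)$, the torus $T_{\mu,\e}$ shrinks to $\Phi(t;\mu(\e),\e)$. No other invariant torus bifurcates from this orbit in $\U$.
\end{itemize}
\end{mtheorem}

\begin{remark}\label{statement}
Two points in the printed statement of \cite{CN} have been corrected. The factor $d$ is absent there, which amounts to the normalization $d>0$; it is restored in \cite{NP2}. Also, the standing assumption there is $C^1$, although both \eqref{l11} and the proof use third derivatives. Section \ref{examples} shows that the factor $d$ is needed and that the conclusion can fail when $\widetilde\bF$ is only $C^2$.
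\end{remark}

\subsection{Structure of the paper}
Section \ref{curves} constructs the invariant curve for a model map. Section \ref{proofs} brings $P$ to the model form and proves Theorem \ref{A}. Section \ref{higher} deduces the higher order theorem of \cite{CN} from the same computation. Section \ref{examples} contains three examples, which the proofs do not use.

\section{Invariant curves in logarithmic coordinates}\label{curves}

Give the punctured plane the coordinates $(s,\theta)\in\R\times\R/2\pi\Z$, with the origin $O$ at $s=-\infty$. Let $D$ be the disc $\{s<s_0\}$, including $O$. Let $f$ be a homeomorphism of $D$ onto an open set, which fixes $O$ and elsewhere has the form
\begin{equation}\label{model}
\begin{gathered}
f(s,\theta)=(s+a+be^{2s},\ \theta+\gamma)+R(s,\theta),\\
b>0,\qquad \|R\|\leq\tfrac12be^{2s},\qquad \|DR\|\leq\tfrac12be^{2s}.
\end{gathered}
\end{equation}
Here $a,b,\gamma$ are constants, $R$ is a $C^1$ function with values in $\R^2$, and we use the norm $\|(s,\theta)\|=|s|+|\theta|$ and its operator norm. We call a fixed point or invariant closed curve \emph{attracting} if it is asymptotically stable, and \emph{repelling} if it is attracting for $f^{-1}$. A repelling point or curve is unstable.

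\begin{theorem}\label{curve}
Assume \eqref{model}, that $3|a|<be^{2s_0}$, and that $O$ is the only fixed point of $f^2$.
\begin{itemize}
\item[$(i)$] If $a\geq0$, then $O$ is repelling and $D$ contains no invariant closed curve.
\item[$(ii)$] If $a<0$, then $O$ is attracting and $D$ contains exactly one invariant closed curve. This curve is repelling, is a Lipschitz graph $s=\psi(\theta)$, and lies in the annulus $A=\{|a|/2<be^{2s}<3|a|\}$.
\end{itemize}
\end{theorem}

\begin{proof}
One iteration changes $s$ by an amount between $a+\frac12be^{2s}$ and $a+\frac32be^{2s}$. If $a\geq0$, it follows that every forward orbit other than $O$ leaves $D$, and that backward orbits near $O$ tend monotonically to $O$. This proves $(i)$. From now on, let $a<0$.

\smallskip\noindent\emph{Existence.}
Where $be^{2s}\leq|a|/2$, each step lowers $s$ by at least $|a|/4$, so $O$ is attracting. Where $be^{2s}\geq3|a|$, each step raises $s$ by at least $|a|/2$, until the orbit leaves $D$. Hence the points whose orbits tend to $O$, and those whose orbits leave $D$, form two disjoint open sets. The rest of $D$ is the set $K$ of points whose forward orbits stay in $A$. Each ray $\theta=\mathrm{const}$ is connected and meets both open sets, so it meets $K$.

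Lift $\theta$ to $\R$, and put $Q(s,\theta)=|s|-|\theta|$. Given two points $p,p'$, write $p-p'=(\sigma,\tau)$ and let $\kappa$ be the mean of $be^{2s}$ on the segment joining them. Integrating $Df$ along this segment shows that $f(p)-f(p')$ differs from $((1+2\kappa)\sigma,\tau)$ by a vector of norm at most $\kappa(|\sigma|+|\tau|)$. Therefore
\begin{equation}\label{cone}
\begin{aligned}
Q\big(f(p)-f(p')\big)&\geq(1+2\kappa)|\sigma|-|\tau|-\kappa(|\sigma|+|\tau|)\\
&=(1+\kappa)\,Q(p-p').
\end{aligned}
\end{equation}
For $p,p'$ in the strip $A$, we have $\kappa\geq|a|/2$, while $Q(p-p')$ is at most the width of the strip. So $Q(p-p')\leq0$ for all $p,p'\in K$, since a positive value would grow without bound under iteration. As $K$ meets every ray, it is the graph of a periodic $1$-Lipschitz function $\psi$. A circle does not embed in a proper subset of a circle, so $f(K)\subset K$ gives $f(K)=K$.

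\smallskip\noindent\emph{Stability.}
Since $\psi$ is $1$-Lipschitz, for $p=(s,\theta)$ we have
\[
\delta(p):=|s-\psi(\theta)|=\max_{p'\in K}Q(p-p').
\]
Thus \eqref{cone} gives $\delta(f(p))\geq(1+|a|/2)\,\delta(p)$ on the neighborhood $A$ of $K$, and $K$ is repelling.

\smallskip\noindent\emph{Uniqueness.}
Let $S\subset D$ be an invariant closed curve. If $O\notin S$, no orbit in $S$ tends to $O$ or leaves $D$. Then $S\subset K$, and so $S=K$. If $O\in S$, then $f^2$ is an increasing homeomorphism of the open arc $S\setminus\{O\}$ with no fixed point. Its backward orbits therefore tend to an end of the arc, that is, to $O$. This contradicts the stability of $O$.
\end{proof}

\section{Proofs of Lemma \ref{fixed} and Theorem \ref{A}}\label{proofs}

Integrating \eqref{eq} over one period, and using smooth dependence on initial data and parameters, we obtain near $(\bx_{\mu_0};\mu_0,0)$
\begin{equation}\label{P}
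P=\mathrm{Id}+hG,\qquad h=\e^l,\qquad G\in C^3,\qquad G(\bx;\mu,0)=\bg_l(\bx;\mu),
\end{equation}
with $l=1$. We keep the letter $l$ because, up to and including Proposition \ref{main}, we use only \eqref{P} and the conditions on the zeros and eigenvalues of $\bg_l$. In particular, the proof also covers nonsmooth equations with a continuous flow whose Poincar\'e map satisfies \eqref{P}.

\begin{proof}[Proof of Lemma \ref{fixed}]
We have $P^2-\mathrm{Id}=h(G+G\circ P)$. At $\e=0$, the maps $G$ and $G+G\circ P$ equal $\bg_l$ and $2\bg_l$. The Implicit Function Theorem, applied to each of them, gives $\bxi$ and (a).

Let $\nu(\mu,\e)$ be the eigenvalue of $D_\bx G(\bxi;\mu,\e)$ near $i\omega_0$. Then $\la=1+h\nu$, and
\[
\rho(\mu,\e):=\frac{\log|\la|}{h}=\re\int_0^1\frac{\nu\,dt}{1+th\nu}
\]
is $C^1$ across $\e=0$, with $\rho(\mu,0)=\alpha(\mu)$. Near $(\mu_0,0)$, the derivative $\p_\mu\rho$ has the sign of $d$. Solving $\rho=0$ for $\mu$ gives $\mu(\e)$ and (b).
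\end{proof}

Let $\bq$ be the eigenvector for $\nu$ whose first entry is $1/\sqrt2$, and define a complex coordinate $z$ by $\bx=\bxi+z\bq+\ov z\,\ov\bq$. We write $o_n$ for a function that is $o(|z|^n)$ and has derivative $o(|z|^{n-1})$ as $z\to0$, uniformly for $(\mu,\e)$ near $(\mu_0,0)$. In this coordinate, Taylor's formula reads
\[
G(z)=\nu z+\sum_{2\leq m+n\leq3}G_{mn}z^m\ov z^{\,n}+o_3.
\]

\begin{lemma}\label{normal}
After shrinking $J_0$ and $\e_1$, there is a coordinate $w=z+\sum_{2\leq m+n\leq3}w_{mn}z^m\ov z^{\,n}$ in which $P$ becomes
\begin{equation}\label{nf}
w\mapsto\la w\,\big(1+h(c|w|^2+o_2)\big).
\end{equation}
The coefficients $w_{mn}$ and $c$ are continuous in $(\mu,\e)$, including at $\e=0$. On the curve $\mu=\mu(\e)$, the function $L:=\re c$ is given by
\begin{equation}\label{L}
L=\re\left(\frac{G_{21}}{\la}+\frac{1-2\la}{\la^2\nu}\,G_{20}G_{11}\right)-h\left(\frac{|G_{11}|^2}{2}+|G_{02}|^2\right).
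\end{equation}
\end{lemma}

\begin{proof}
For a polynomial $W(z,\ov z)$, put $\CD W=(W\circ P-\la W)/h$. This is a polynomial in $z,\ov z,G,\ov G,\nu,h$, so it extends to $h=0$, and its Taylor remainder of order three is $o_3$. The lowest term of $\CD(z^m\ov z^{\,n})$ is $z^m\ov z^{\,n}$ times $(\la^m\ov\la^{\,n}-\la)/h$. At $(\mu_0,0)$ this factor equals $i\omega_0(m-n-1)$, which in degrees two and three vanishes only for $(m,n)=(2,1)$. We can therefore set $w_{21}=0$ and solve for the other $w_{mn}$, first in degree two and then in degree three, so that
\[
\CD w=\la c\,z^2\ov z+o_3.
\]
All coefficients are continuous, so $w$ is a coordinate on a disc of fixed size. Since $z^2\ov z=w|w|^2+o_3$, we obtain \eqref{nf}.

Comparing the quadratic terms and the $z^2\ov z$ term gives
\begin{gather*}
w_{mn}=\frac{hG_{mn}}{\la-\la^m\ov\la^{\,n}}\qquad(m+n=2),\\
\la c=G_{21}+2\la w_{20}G_{11}+w_{11}\big(\la\ov{G_{11}}+\ov\la G_{20}\big)+2\ov\la w_{02}\ov{G_{02}}.
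\end{gather*}
For $\mu=\mu(\e)$ and $\e>0$ we have $\ov\la=1/\la$, and hence
\[
c=\frac{G_{21}}{\la}+\frac{1-2\la}{\la^2\nu}\,G_{20}G_{11}+\frac{h|G_{11}|^2}{\la-1}+\frac{2h|G_{02}|^2}{\la^3-1}.
\]
Now \eqref{L} follows because $\re\frac1{\zeta-1}=-\frac12$ for $|\zeta|=1$, $\zeta\neq1$. It extends to $\e=0$ by continuity.
\end{proof}

The next result contains both the first order and the higher order theorem.

\begin{proposition}\label{main}
Let $0\leq\e_*<\e_1$ and $\mu_*=\mu(\e_*)$, and suppose that $\ell:=L(\mu_*,\e_*)\neq0$. Then the orbit $\Phi(t;\mu_*,\e_*)$ has an open neighborhood $\U$ for which $(i)$--$(iii)$ of Theorem \ref{A} hold for all $(\mu,\e)$ near $(\mu_*,\e_*)$ with $\e>0$.
\end{proposition}

\begin{proof}
Solving \eqref{nf} for $w$ shows that $P^{-1}$ has the same form, with $(1/\la,-c/|\la|^2)$ in place of $(\la,c)$. Passing to $P^{-1}$ thus reverses the signs of both $\rho$ and $L$, and exchanges attracting with repelling. So we may assume that $L>0$ on a compact neighborhood of $(\mu_*,\e_*)$.

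Define real coordinates $(s,\theta)$ by
\[
\log w=\frac cL\,s+i\theta,\qquad\text{so that}\quad|w|=e^s.
\]
By \eqref{nf}, the map $P$ adds $\log\la+hce^{2s}+h\,o_2$ to $\log w$. The first term is a translation. The second adds $hLe^{2s}$ to $s$ and nothing to $\theta$. The third is $h\cdot o(e^{2s})$, and so is its derivative in $(s,\theta)$, because $dw=w\,d(\log w)$. Hence $P$ has the form \eqref{model} with
\[
a=h\rho,\qquad b=hL.
\]
The factor $h$ cancels from the bounds required of $R$. They therefore hold on a disc $D=\{|w|<e^{s_0}\}\subset B$, with $s_0$ independent of the parameters. The condition $3|a|<be^{2s_0}$ becomes $3|\rho|<Le^{2s_0}$, which holds near $(\mu_*,\e_*)$ because $\rho$ vanishes at that point. In view of Lemma \ref{fixed}(a), Theorem \ref{curve} applies. By Lemma \ref{fixed}(b), its two cases are cases $(i)$ and $(ii)$ of Theorem \ref{A}.

Take for $\U$ a tube around $\Phi(t;\mu_*,\e_*)$, so thin that its section $t=0$ lies in $D$ for all nearby parameters. The invariant curve surrounds $w=0$ and lies in $|w|^2<3|\rho|/L$. By continuity of the flow over one period, the corresponding torus lies in $\U$ for $(\mu,\e)$ close to $(\mu_*,\e_*)$, and shrinks to the periodic orbit as $\mu\to\mu(\e)$. For the same reason, the torus and the periodic orbit have the stability of the curve and the fixed point.
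\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{main} with $\e_*=0$, it suffices to check that $L(\mu_0,0)=\ell_{1,1}$. At this point $h=0$, $\la=1$, and $\nu=i\omega_0$, so
\[
L=\re G_{21}-\im(G_{20}G_{11})/\omega_0.
\]
By {\bf A1}, $\bq=(1,-i)/\sqrt2$. Thus $G=(u+iv)/\sqrt2$ and $\p_z=(\p_x-i\p_y)/\sqrt2$, which gives
\begin{align*}
8\,G_{21}&=\Delta(u_x+v_y)+i\Delta(v_x-u_y),\\
16\,G_{20}G_{11}&=\big(u_{xx}-u_{yy}+2v_{xy}+i(v_{xx}-v_{yy}-2u_{xy})\big)(\Delta u+i\Delta v).
\end{align*}
The imaginary part of the last product is $2(u_{xx}v_{xx}-u_{yy}v_{yy}+v_{xy}\Delta v-u_{xy}\Delta u)$, and we recover \eqref{l11}.
\end{proof}

\section{Higher order approach}\label{higher}

We now turn to the equation
\begin{equation}\label{eqk}
\dot\bx=\sum_{i=1}^k\e^i\bF_i(t,\bx;\mu)+\e^{k+1}\widetilde\bF(t,\bx;\mu,\e),
\end{equation}
whose right-hand side is $T$-periodic in $t$ and, as in \cite{CN}, smooth enough for the expansions below.

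\subsection{Setting of the problem}
The averaged function $\bg_i$ is the coefficient of $\e^i$ in the Taylor expansion of $P$. Recursive formulae for it are given in \cite{LNT}, but we do not need them. Let $\bg_l$, $l\leq k$, be the first averaged function that is not identically zero. Then \eqref{P} holds. We assume the following.
\begin{itemize}
\item[{\bf B1.}] {\it For $\mu$ near $\mu_0$, the function $\bg_l(\cdot\,;\mu)$ has a zero $\bx_\mu$ depending continuously on $\mu$. The eigenvalues $\alpha(\mu)\pm i\beta(\mu)$ of $D_\bx\bg_l(\bx_\mu;\mu)$ equal $\pm i\omega_0$ at $\mu_0$, with $\omega_0>0$.}
\item[{\bf B2.}] $d:=\alpha'(\mu_0)\neq0$.
\end{itemize}
Lemmas \ref{fixed} and \ref{normal} and Proposition \ref{main} were proved in this generality. A linear change of $\bx$, depending smoothly on $\e$, achieves the following normalization.
\begin{itemize}
\item[{\bf B3.}] {\it Along $\mu=\mu(\e)$, the matrix $D_\bx P(\bxi)$ is in real Jordan form up to $\CO(\e^{k+1})$, oriented as in {\bf A1}.}
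\end{itemize}
For $\mu=\mu(\e)$, express $P$ in the coordinate $Z=(x+iy)/\sqrt2$, and put $g_{mn}=\p_Z^m\p_{\ov Z}^nP(\bxi)$. Define $\ell_{1,l},\dots,\ell_{1,k}$ by
\begin{equation}\label{l1}
\begin{aligned}
\ell_1^\e&:=\re\left(\frac{g_{21}}{2\la}-\frac{(1-2\la)\,g_{20}g_{11}}{2\la^2(1-\la)}\right)-\frac{|g_{11}|^2}{2}-\frac{|g_{02}|^2}{4}\\
&\phantom{:}=\e^l\ell_{1,l}+\dots+\e^k\ell_{1,k}+\CO(\e^{k+1}).
\end{aligned}
\end{equation}
These are the coefficients of \cite{CN}. (The factor $1/2$ in the $g_{21}$ term is missing from the display defining $\ell_1^\e$ in Section 4.1 of the arXiv version. It is present in the formula of Section 2 there, which is the one used in the proof.)

\subsection{Higher order torus bifurcation}

\begin{mtheorem}\label{B}
Assume {\bf B1}, {\bf B2}, and {\bf B3}, and that $\ell_{1,l},\dots,\ell_{1,k}$ are not all zero. Let $\ell=\ell_{1,j^*}$ be the first nonzero one. Then, for every small $\e>0$, statements $(i)$--$(iii)$ of Theorem \ref{A} hold for \eqref{eqk}, with a neighborhood $\U_\e$ of $\Phi(t;\mu(\e),\e)$ in place of $\U$ and a neighborhood $J_\e\subset J_0$ of $\mu(\e)$ in place of $I$. If $j^*=l$, both can be chosen independent of $\e$.
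\end{mtheorem}

\begin{proof}
Since $1-\la=-h\nu$, the quotient $\ell_1^\e/h$ is the right-hand side of \eqref{L} with $g_{mn}/(h\,m!\,n!)$ in place of $G_{mn}$. By {\bf B3}, the matrix $D_\bx G(\bxi)$ is in real Jordan form up to $\CO(\e^{k+1-l})$. Its eigenvalues remain simple at $\e=0$, so $\bq=(1,-i)/\sqrt2+\CO(\e^{k+1-l})$, and hence
\[
G_{mn}=\frac{g_{mn}}{h\,m!\,n!}+\CO(\e^{k+1-l}).
\]
The same is true if the $g_{mn}$ are truncated at order $\e^k$, as they are in \cite{CN}. The denominators in \eqref{L} stay away from zero, so
\[
L(\mu(\e),\e)=\ell_1^\e/h+\CO(\e^{k+1-l})=\e^{j^*-l}\big(\ell_{1,j^*}+\CO(\e)\big).
\]
For small $\e>0$, this has the sign of $\ell_{1,j^*}$. Apply Proposition \ref{main} with $\e_*=\e$, or with $\e_*=0$ if $j^*=l$.
\end{proof}

\section{Examples}\label{examples}

We finish by justifying Remark \ref{statement} and the restriction in the last sentence of Theorem \ref{B}. In this section $z=x+iy$, $r=|z|$, $T=1$, and $\mu_0=0$.

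\smallskip\noindent\emph{The sign of $d$.}
For $\dot z=\e z(d\mu+i+r^2)$ we have $\ell_{1,1}=2$ and $\mu(\e)=0$, whatever the value of $d\neq0$. The torus $r^2=-d\mu$ exists exactly when $d\mu<0$.

\smallskip\noindent\emph{Three derivatives.}
The equation $\dot z=\e z(\mu+i+r^2)-\e^2zr^{3/2}$ has $\bF_1$ polynomial, $\widetilde\bF$ of class $C^2$, $d=1$, and $\ell_{1,1}=2$. Here $\dot r=\e r(\mu+r^2-\e r^{3/2})$. For each $\e>0$, the zero solution is therefore asymptotically stable for $\mu\leq0$ and unstable for $\mu>0$. No value of $\mu(\e)$ satisfies both $(i)$ and $(ii)$ of Theorem \ref{A}.

\smallskip\noindent\emph{Dependence on $\e$.}
For $\dot z=\e z(\mu+i-r^4)+\e^2zr^2$ we have $l=1$, $\mu(\e)=0$, and $\ell_1^\e=2\e^2$, so $j^*=2$. At $\mu=0$ the torus $r=\sqrt\e$ is invariant. By $(i)$, it cannot lie in $\U_\e$, so these neighborhoods cannot be chosen independent of $\e$.

\end{document}
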